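\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,latexsym}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\done}{\begin{flushright}$\square$\end{flushright}}

\begin{document}

\title{Size-dependent percolation on the square lattice is discontinuous for every negative exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{footnotesize}
\noindent {\bf Abstract}\\

In size-dependent percolation, the edges of a graph are opened one at a time, and an edge between clusters of sizes $x$ and $y$ is chosen with probability proportional to $(xy)^{\alpha}$. On the basis of simulations, Manna and Chatterjee predicted that on the square lattice the transition is discontinuous for every $\alpha<0$, although on the complete graph the critical exponent is $-1/2$. We prove this prediction for the density of infinite clusters. For every $\alpha<0$ and every infinite-volume limit of the process, this density is almost surely discontinuous, and it leaves zero only by jumps. The proof applies to any positive kernel that vanishes at infinity. For $\alpha\leq-1/2$ we show that, in every dimension $d\geq2$, the critical point is deterministic and the density jumps at that point.

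\end{footnotesize}

\section{Presentation of the problem}

\subsection{Introduction}

Let $d\geq2$ and $L\geq3$. The torus $\mathbb{T}_L=(\ZZ/L\ZZ)^d$ has $n=L^d$ vertices and $dn$ edges. Each edge is either open or closed. A \emph{cluster} is a connected component of the graph of open edges, and its size is its number of vertices. Fix a symmetric function $K:\NN\times\NN\to(0,1]$ and a number $\kappa\in\{0,1\}$. We give a closed edge the weight
\[
\left\{\begin{array}{ll}
K(x,y) & \textrm{if it joins two different clusters, of sizes $x$ and $y$,}\\
\kappa K(x,x) & \textrm{if both its ends lie in one cluster, of size $x$.}
\end{array}\right.\]
Initially all edges are closed. At each step we choose a closed edge with probability proportional to its weight, and open it. We stop when no closed edge has positive weight. Thus loops are allowed when $\kappa=1$ and forbidden when $\kappa=0$. In both cases the process ends with a single cluster.

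The main example is
\begin{equation}\label{kernel}
K(x,y)=(xy)^{\alpha},\qquad \alpha\leq0.
\end{equation}
For $\alpha=0$ and $\kappa=1$ this is ordinary bond percolation, whose percolation probability on $\ZZ^2$ is a continuous function of the density of open edges \cite{Gr}. Manna and Chatterjee \cite{MC} proposed (\ref{kernel}) as a model of explosive percolation. Their simulations indicated a first order transition for $\alpha<\alpha_c$, with $\alpha_c=-1/2$ on the complete graph and $\alpha_c=0$ on the square lattice. In the plane, therefore, an arbitrarily weak bias against large clusters should destroy the continuous transition. The purpose of this paper is to prove this.

The usual tools of planar percolation do not apply. The dynamics is not monotone, the range of interaction is unbounded, and no correlation inequality or self-duality is known. For $-1/2<\alpha<0$ the differential inequalities for moments of the cluster size also fail to give bounds for all time. Our argument uses only planarity, translation invariance and simple bounds on the weights.

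\subsection{Related work}

Explosive percolation was introduced by Achlioptas, D'Souza and Spencer \cite{ADS}. Riordan and Warnke \cite{RW} then proved that, on the complete graph, every rule based on a fixed number of random choices has a continuous transition. Discontinuity has been proved for some other processes on the complete graph, for instance by Panagiotou, Sp\"ohel, Steger and Thomas \cite{PSST}. Lattice models were studied numerically in \cite{Zi,AH,MC}. We know of no earlier proof of discontinuity for (\ref{kernel}) on the square lattice.

On the complete graph, the cluster sizes for (\ref{kernel}) follow the Marcus--Lushnikov process with kernel $(xy)^{1+\alpha}$. The value $\alpha=-1/2$ is the gelation threshold of the associated Smoluchowski equation; see \cite{EMP}, and \cite{CKK} for the link with explosive percolation.

Our proof shows that infinite clusters stop growing on the natural time scale of the process. This relates the model to the frozen percolation of Aldous \cite{Al}, in which, on a tree, the density of infinite clusters increases continuously. Benjamini and Schramm observed that frozen percolation does not exist on $\ZZ^2$ (see \cite{BT}), and van den Berg, Kiss and Nolin \cite{BKN} analysed a planar version in which clusters freeze at a large finite size. These works rely on properties of Bernoulli percolation. The idea that a frozen planar cluster obstructs later ones is due to Benjamini and Schramm. We obtain such an obstruction from the linear ordering of infinite clusters in a stationary planar process, which was discovered by Burton and Keane \cite{BK}. Lemma~\ref{two} is a version of their result, and we give a short proof.

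\subsection{Our main results}

\paragraph{Assumptions}
~~\\
We use two conditions on the kernel:
\begin{align}
&K(x,y)\to0\quad\textrm{as }\max(x,y)\to\infty,\label{A}\\
&M:=\sup_{x,y}\,\min(x,y)K(x,y)<\infty.\label{B}
\end{align}
The kernel (\ref{kernel}) satisfies (\ref{A}) for all $\alpha<0$, and (\ref{B}) for $\alpha\leq-1/2$. Unless stated otherwise, $\kappa$ may take either value.

\paragraph{Limit processes}
~~\\
If the edge $e$ is opened at step $j$, set $p_e=j/(dn)$. If it is never opened, set $p_e=2$. Extend these labels periodically to the edges of $\ZZ^d$. They form a translation invariant random element of a compact product space. A \emph{limit process} is any limit in law of $(p_e)$ along a sequence $L\to\infty$. Every sequence has a subsequence with such a limit, and every limit process is translation invariant. For $p\in[0,1]$ set
\[
\omega_p=\{e:p_e\leq p\}.
\]
We write $C(v,\omega)$ for the cluster of the vertex $v$ when $\omega$ is the set of open edges.

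\paragraph{The order parameter}
~~\\
For a limit process define
\[
\pi_v=\inf\{p\in[0,1]:|C(v,\omega_p)|=\infty\}.
\]
All clusters of $\omega_1$ are infinite, because the process on the torus ends with one cluster. The infimum is attained, because a finite cluster has finitely many boundary edges. Let $\Lambda_R=[-R,R]^d\cap\ZZ^d$. By the ergodic theorem, the weak limit
\begin{equation}\label{nu}
\nu=\lim_{R\to\infty}\frac{1}{|\Lambda_R|}\sum_{v\in\Lambda_R}\delta_{\pi_v}
\end{equation}
exists almost surely. Set
\[
\theta(p)=\nu([0,p]),\qquad p_c=\inf\{p:\theta(p)>0\}.
\]
Then $\theta(p)$ is the density of vertices in infinite clusters of $\omega_p$, and $\theta$ is right-continuous.

Let $N_k^L(p)$ be the fraction of vertices of $\mathbb{T}_L$ in clusters of size at least $k$ after $\lfloor pdn\rfloor$ steps, or at the end if the process stops earlier. We check in subsection 2.1 that $\theta(0)=0$ and that, along the chosen sequence,
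\begin{equation}\label{mean}
\EE\,\theta(p)=\lim_{k\to\infty}\lim_{L\to\infty}\EE\, N_k^L(p).
\end{equation}
If the limit process is ergodic, then $\theta$ is deterministic and is the usual percolation probability.

\paragraph{Our main results}

\begin{theorem}\label{main}
Let $d=2$ and assume (\ref{A}). For every limit process, almost surely, one of the following holds:
\begin{enumerate}
\item[(a)] $\theta(p_c)>0$;
\item[(b)] there are $q_1>q_2>\cdots$ decreasing to $p_c$ such that $\theta$ jumps at each $q_i$ and is constant on each interval $[q_{i+1},q_i)$.
\end{enumerate}
In particular, for the kernel $(xy)^\alpha$ with any $\alpha<0$, the function $\theta$ is almost surely discontinuous in every neighbourhood of $p_c$.
\end{theorem}

For a stronger bias we can say more, and planarity is not needed.

\begin{theorem}\label{strong}
Let $d\geq2$ and assume (\ref{B}). There are constants $p_*\in(0,1]$ and $\theta_*>0$ such that every limit process satisfies $p_c=p_*$ and $\theta(p_*)\geq\theta_*$ almost surely. Consequently
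\begin{equation}\label{finite}
\lim_{k\to\infty}\limsup_{L\to\infty}\EE\,N_k^L(p)=0\quad\textrm{for }p<p_*,
\qquad
\inf_{k}\liminf_{L\to\infty}\EE\,N_k^L(p_*)\geq\theta_*.
\end{equation}
For the kernel $(xy)^\alpha$ with $\alpha\leq-1$, one can take $\theta_*=1$. If moreover $\kappa=0$, then $p_*=1/d$, so that for each $\delta>0$ the largest cluster has size $o(n)$ in probability after $\lfloor(1-\delta)n\rfloor$ steps, and size $n$ after $n-1$ steps.
\end{theorem}

Three points are left open. For $-1/2<\alpha<0$ we do not prove that the limit process is unique or ergodic, so the positions of the jumps could be random; Theorem~\ref{main} concerns $\theta$ itself and not its expectation. In the same range we do not exclude alternative (b). Finally, the simulations in \cite{MC} measure the largest cluster of a finite lattice, and we prove a jump for that quantity only in the last case of Theorem~\ref{strong}.

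\subsection{A construction in continuous time}

Give each edge of $\mathbb{T}_L$ a Poisson clock of rate $1$, and each ring a mark uniform on $[0,1]$, all independently. When the clock of a closed edge rings, open the edge if the mark is smaller than its current weight. A closed edge then opens at a rate equal to its weight, so the jump chain is the process of subsection 1.1.

Let $t_e\in[0,\infty]$ be the time at which $e$ opens, and let $\Pi_L(t)$ be the fraction of edges open at time $t$. Then $p_e=\Pi_L(t_e)$ whenever $t_e<\infty$. Given a limit process, we pass to a further subsequence along which
\[
\big((p_e)_e,\ (t_e)_e,\ (\Pi_L(q))_{q\in\mathbb{Q}_+}\big)
\]
converges in law. We denote the limit by $\big((p_e),(t_e),\Pi\big)$. It is translation invariant, where translations leave $\Pi$ unchanged. Set
\[
\eta_t=\{e:t_e\leq t\}\quad\textrm{for }t<\infty,\qquad \eta_\infty=\{e:t_e<\infty\},\qquad C_t(v)=C(v,\eta_t).
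\]
We use the same notation on the torus, with probability $\PP_L$ and expectation $\EE_L$. In the limit, define
\[
\tau_v=\inf\{t<\infty:|C_t(v)|=\infty\}\in[0,\infty].
\]
This infimum is attained when it is finite.

\subsection{Outline of the proof}

In Section 2 we show that, under (\ref{A}), an infinite cluster of $\eta_t$ never changes at later finite times. The density of infinite clusters can therefore increase only through the birth of new ones. We also relate the birth times $\tau_v$ to the labels $\pi_v$.

Section 3 contains the planar argument. If infinitely many infinite clusters are born, they are arranged in a line, each separating those on one side of it from those on the other. Moreover, no cluster is born between two older ones. The reason is that the gap between two older clusters has infinitely many narrow places, and some of these stay blocked for as long as we please.

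In Section 4 we deduce that the birth times have at most two accumulation points, which gives Theorem~\ref{main}. Theorem~\ref{strong} is proved in Section 5. The Appendix recalls the facts about invariant processes that we use.

\section{Properties of the limit process}

In this section the dimension is arbitrary.

\subsection{Local events}

The torus is edge-transitive and one edge opens at each step. Hence
\[
\PP_L(|p_e-p|<\delta)\leq2\delta+(dn)^{-1}
\]
for $p\in[0,1]$ and $\delta<1$. Since an edge opens only when its clock rings, we also have $\PP_L(|t_e-t|<\delta)\leq2\delta$ for $t<\infty$. These events are open, so in the limit
\[
\PP(p_e=p)=\PP(t_e=t)=0.
\]
In particular $\omega_0$ is empty and $\theta(0)=0$.

Call an event \emph{local} if it depends on the states of finitely many edges at finitely many fixed values of $p\in[0,1]$ or of $t<\infty$. By the above, the probability of each local event converges along our sequence. The event that a given vertex lies in a cluster of size at least $k$ is local. For large $L$, it has the same meaning on the torus and in the periodic extension. Since $\EE\,\theta(p)=\PP(\pi_0\leq p)$, this proves (\ref{mean}).

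\subsection{Three consequences of the bounds on the rates}

\begin{lemma}\label{freeze}
Assume (\ref{A}). Almost surely, for every $v$ with $\tau_v<\infty$, we have $C_t(v)=C_{\tau_v}(v)$ for all $t\geq\tau_v$, and $\tau_w=\tau_v$ for every $w$ in this cluster.
\end{lemma}

\noindent{\it Proof of Lemma \ref{freeze}} : Let $\varepsilon_k=\sup\{K(x,y):\max(x,y)\geq k\}$. Take an edge $e$ with endpoint $u$, and rationals $s<s'$. Clusters only grow, so
\[
\PP_L\big(|C_s(u)|\geq k,\ s<t_e\leq s'\big)\leq\varepsilon_k(s'-s).
\]
The event is local. Let $L\to\infty$ and then $k\to\infty$. We find that, almost surely, no edge at $u$ satisfies $\tau_u<t_e<\infty$.

Every $u\in C_{\tau_v}(v)$ has $\tau_u\leq\tau_v$, so no edge touching this cluster opens at a later finite time. This is the first assertion. If $w$ lies in the cluster, then $\tau_w\leq\tau_v$, and the first assertion for $w$ gives $C_{\tau_w}(w)=C_{\tau_v}(w)\ni v$. Hence $\tau_v\leq\tau_w$.
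\done

Under (\ref{A}), we call the sets $C_{\tau_v}(v)$ with $\tau_v<\infty$ the \emph{frozen clusters}. They are infinite, connected and pairwise disjoint. The \emph{birth time} $\tau(C)$ of a frozen cluster $C$ is the common value of $\tau_v$ on $C$. For $t<\infty$, the infinite clusters of $\eta_t$ are exactly the frozen clusters with $\tau(C)\leq t$.

\begin{lemma}\label{quiet}
Let $t<t'<\infty$, and let $F_1,\ldots,F_j$ be disjoint sets of at most $m$ edges each. Then, almost surely,
\[
\PP\big(\textrm{each $F_i$ contains an edge with }t<t_e\leq t'\mid\eta_t\big)\leq\big(1-e^{-m(t'-t)}\big)^j.
\]
The same holds when the sets are chosen as measurable functions of $\eta_t$.
\end{lemma}

\noindent{\it Proof of Lemma \ref{quiet}} : Let $H$ be the event in question and $b$ the right-hand side. On a large torus, $H$ requires a ring during $(t,t']$ in each of $j$ disjoint sets of clocks. These rings are independent of $\eta_t$. Hence $\PP_L(H\cap D)\leq b\,\PP_L(D)$ for every cylinder event $D$ of $\eta_t$. Both events are local, so the inequality passes to the limit. It extends to all $D\in\sigma(\eta_t)$ by the monotone class theorem. The last assertion follows because there are only countably many choices of $(F_1,\ldots,F_j)$.
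\done

\begin{lemma}\label{exist}
Almost surely, the vertices in infinite clusters of $\eta_\infty$ have positive density.
\end{lemma}

\noindent{\it Proof of Lemma \ref{exist}} : Let $c_k=\min_{x,y\leq k}K(x,y)>0$, and let $u,v$ be adjacent vertices. As long as they lie in different clusters of size at most $k$, the edge between them opens at rate at least $c_k$. Therefore
\[
\PP\big(C_t(u)\neq C_t(v),\ |C_t(u)|\leq k,\ |C_t(v)|\leq k\big)\leq e^{-c_kt},
\]
first on the torus and then in the limit. Letting $t\to\infty$, we see that $\eta_\infty$ almost surely has no two adjacent finite clusters. It therefore has an infinite cluster, and we conclude by fact (F2) of the Appendix.
\done

\subsection{Returning to the density of open edges}

For rationals $q<q'$, the increment $\Pi_L(q')-\Pi_L(q)$ is at most the number of rings in $(q,q']$ divided by $dn$. By the law of large numbers, $\Pi$ is almost surely nondecreasing and $1$-Lipschitz, with $\Pi(0)=0$. It thus extends to a continuous function $\Pi:[0,\infty]\to[0,1]$.

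\begin{lemma}\label{clock}
Almost surely, $\pi_v=\Pi(\tau_v)$ whenever $\tau_v<\infty$, and $\pi_v\geq\Pi(\infty)$ whenever $\tau_v=\infty$. Moreover $\theta(\Pi(\infty))$ is at least the density of vertices in infinite clusters of $\eta_\infty$, and so is positive.
\end{lemma}

\noindent{\it Proof of Lemma \ref{clock}} : For rational $q$, the events
\[
\{t_e<q,\ p_e>\Pi(q)\}\qquad\textrm{and}\qquad\{t_e>q,\ p_e<\Pi(q)\}
\]
are open, and their analogues on the torus are impossible. They therefore have probability zero. It follows that $p_e=\Pi(t_e)$ if $t_e<\infty$, and that $p_e\geq\Pi(\infty)$ if $t_e=\infty$. Hence
\begin{equation}\label{incl}
\eta_t\subseteq\omega_{\Pi(t)}\quad\textrm{for }t\leq\infty,\qquad
\omega_p\subseteq\eta_t\quad\textrm{for }p<\Pi(t).
\end{equation}
If $p<\Pi(\tau_v)$, continuity gives a finite $t<\tau_v$ with $p<\Pi(t)$, and then $C(v,\omega_p)$ is finite by (\ref{incl}). So $\pi_v\geq\Pi(\tau_v)$ in all cases. The first inclusion in (\ref{incl}) gives the reverse inequality when $\tau_v<\infty$. It also gives $\pi_v\leq\Pi(\infty)$ when $C_\infty(v)$ is infinite. As $[0,\Pi(\infty)]$ is closed, the last assertion follows from (\ref{nu}) and Lemma~\ref{exist}.
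\done

\section{Some planar results}

Throughout this section $d=2$ and (\ref{A}) holds. A \emph{path} is a nearest-neighbour path in $\ZZ^2$; its edges need not be open.

\subsection{The frozen clusters are arranged in a line}

Say that two distinct frozen clusters are \emph{neighbours} if some path from one to the other meets no third frozen cluster. This defines a graph $\mathcal{G}$ whose vertices are the frozen clusters. The frozen clusters visited successively by any path form a walk in $\mathcal{G}$. In particular $\mathcal{G}$ is connected.

\begin{lemma}\label{two}
Almost surely, every frozen cluster has at most two neighbours.
\end{lemma}

\noindent{\it Proof of Lemma \ref{two}} : Call a finite connected set $S\subset\ZZ^2$ a \emph{junction} if it meets exactly one frozen cluster and is adjacent to at least three others.

Suppose that $A$ has three neighbours $B_1,B_2,B_3$. For each $i$ take a path from $A$ to $B_i$ that meets no third frozen cluster, and stop it just before it first enters $B_i$. Join the three starting points by a finite connected subset of $A$. The union of this subset and the three paths is a junction. So it is enough to show that there are almost surely no junctions.

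Suppose the contrary. By translation invariance there is $r$ such that the square $[1,r]^2$ contains a junction with probability $\delta>0$. Divide $[1,rR]^2$ into $R^2$ translates of this square, and let $J$ be the number of them that contain a junction. Then
\begin{equation}\label{many}
\EE J=\delta R^2.
\end{equation}

We now bound $J$ for a fixed configuration. Choose one junction in each of these $J$ squares. For each chosen junction, choose three frozen clusters that are adjacent to it and do not meet it. Let $\mathcal{B}$ be the family of frozen clusters that meet $[0,rR+1]^2$. Its members are disjoint, infinite and connected, so they all meet the boundary of this square, and
\[
|\mathcal{B}|\leq4(rR+1).
\]
Colour each member of $\mathcal{B}$ red or blue by an independent fair coin. Call a chosen junction \emph{good} if the cluster that it meets is blue and its three chosen clusters are red. This has probability $1/16$, so there is a colouring with $j\geq J/16$ good junctions. Fix such a colouring, and let $m$ be the number of red clusters.

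The good junctions and the red clusters are pairwise disjoint connected subsets of $\ZZ^2$. Replace each red cluster by a finite connected subset containing all its vertices in $[0,rR+1]^2$. Contract each of these $j+m$ sets to a point, and keep one edge from each good junction to each of its three chosen clusters. We obtain a simple bipartite planar graph with $j+m$ vertices and $3j$ edges. By Euler's formula, such a graph has at most twice as many edges as vertices. Hence $j\leq2m$, and
\[
J\leq32\,|\mathcal{B}|\leq128(rR+1).
\]
This contradicts (\ref{many}) for large $R$.
\done

An infinite connected graph with degrees at most $2$ is a half-line or a line. So, if there are infinitely many frozen clusters, we can list them in their order along $\mathcal{G}$ as $(C_i)_{i\in I}$, with $I=\NN$ or $I=\ZZ$. Then
\begin{equation}\label{separate}
\textrm{for $i<j<k$, every path from $C_i$ to $C_k$ meets $C_j$.}
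\end{equation}

\subsection{No cluster is born between two older ones}

The ordering alone does not restrict the birth times. For example, the rows of $\ZZ^2$ with independent uniform birth times form an invariant family whose density grows continuously. The next result uses the dynamics to exclude this behaviour.

\begin{proposition}\label{between}
Almost surely, if there are infinitely many frozen clusters, then
\[
\tau(C_j)\leq\max\big(\tau(C_i),\tau(C_k)\big)\qquad\textrm{for all }i<j<k.
\]
\end{proposition}

\noindent{\it Proof of Proposition \ref{between}} : Fix rationals $t<t'$ and an integer $r$. Let $A$ and $B$ be distinct infinite clusters of $\eta_t$. An \emph{$r$-bridge} from $A$ to $B$ is a path from $A$ to $B$ with at most $r$ vertices, such that for each of its vertices $w$ the cluster $C_t(w)$ either is infinite or has size at most $r$. Let $S(A,B)\subseteq A$ be the set of starting points of $r$-bridges from $A$ to $B$. These notions depend only on $\eta_t$.

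\paragraph{Step 1:} We show that, almost surely, each set $S(A,B)$ is empty or infinite.

Fix $m\geq1$. For an infinite cluster $A$ of $\eta_t$, let $S_m(A)$ be the union of the sets $S(A,B)$ over those infinite clusters $B$ of $\eta_t$ which are at distance $m$ from $A$ in $\mathcal{G}$ and for which $S(A,B)$ is finite. By Lemma~\ref{two} there are at most two such $B$. Thus $S_m(A)$ is a finite subset of $A$, and its definition commutes with translations. By fact (F3) of the Appendix, it is almost surely empty for every $A$. Since $\mathcal{G}$ is connected and $m$ is arbitrary, the claim follows.

\paragraph{Step 2:} Call an $r$-bridge \emph{quiet} if $C_{t'}(w)=C_t(w)$ for each of its vertices $w$ such that $C_t(w)$ is finite. We show that, almost surely, there is a quiet $r$-bridge from $A$ to $B$ whenever $S(A,B)$ is infinite.

It suffices to treat $A=C_t(u)$ and $B=C_t(v)$ for fixed vertices $u,v$. To an $r$-bridge associate the set $F$ of edges that have an endpoint in a finite cluster of $\eta_t$ met by the bridge. This set has at most $4r^2$ edges, all within distance $2r$ of the starting point. The bridge is quiet if no edge of $F$ opens during $(t,t']$.

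If $S(A,B)$ is infinite we can choose, measurably in $\eta_t$, infinitely many $r$-bridges whose sets $F$ are disjoint. By Lemma~\ref{quiet}, the conditional probability that none of the first $\ell$ is quiet is at most
\[
\big(1-e^{-4r^2(t'-t)}\big)^{\ell},
\]
which tends to $0$ as $\ell\to\infty$.

\paragraph{Step 3:} Almost surely, the conclusions of Steps 1 and 2 hold for all rational $t<t'$ and all $r$. Suppose that the proposition fails for some $i<j<k$. Choose rationals with
\[
\max\big(\tau(C_i),\tau(C_k)\big)<t<\tau(C_j)<t'.
\]
Then $C_i$ and $C_k$ are infinite clusters of $\eta_t$. Any given path between them is an $r$-bridge when $r$ is large enough. By Steps 1 and 2 there is a quiet $r$-bridge from $C_i$ to $C_k$. By (\ref{separate}), it contains a vertex $w$ of $C_j$. Since $\tau_w>t$, the cluster $C_t(w)$ is finite. Since the bridge is quiet, $C_{t'}(w)$ is finite too. This contradicts $\tau_w<t'$.
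\done

\section{Proof of Theorem \ref{main}}

We work on the event of probability one on which the conclusions of Sections 2 and 3 hold. Let $\mathcal{T}\subset[0,\infty)$ be the set of birth times of frozen clusters.

\subsection{The birth times have at most two accumulation points}

There is nothing to prove if there are finitely many frozen clusters. Otherwise put $s_i=\tau(C_i)$. We claim that $s_i$ is monotone for all large $i$. If the sequence is not nonincreasing, there are $i<j$ with $s_i<s_j$. For $k>j$, Proposition~\ref{between} gives $s_j\leq\max(s_i,s_k)$, so that $s_k\geq s_j>s_i$. It also gives $s_k\leq\max(s_i,s_{k+1})$, so that $s_{k+1}\geq s_k$. This proves the claim.

When $I=\ZZ$, the same argument applies as $i\to-\infty$. Thus $(s_i)$ has a limit in $[0,\infty]$ at each infinite end of $I$. Since $\Pi$ is continuous on $[0,\infty]$, the closed set
\[
Z=\overline{\Pi(\mathcal{T})}\subseteq[0,1]
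\]
has at most two accumulation points.

\subsection{Conclusion}

By Lemma~\ref{clock}, every $\pi_v$ belongs to the closed set $Z\cup[\Pi(\infty),1]$. By (\ref{nu}), this set contains the support of $\nu$. The same lemma gives $\theta(\Pi(\infty))>0$, so $p_c\leq\Pi(\infty)$.

Suppose that (a) fails, so that $\theta(p_c)=0$. Then $p_c<\Pi(\infty)$. Choose $\delta>0$ such that $p_c+\delta<\Pi(\infty)$ and $Z$ has no accumulation point in $(p_c,p_c+\delta]$. By the definition of $p_c$, the measure $\nu$ charges $(p_c,p]$ for every $p>p_c$. Its support in $(p_c,p_c+\delta]$ is therefore an infinite set that accumulates only at $p_c$. We can write this set as $q_1>q_2>\cdots$, with $q_i\to p_c$.

Each $q_i$ is an isolated point of the support, and so is an atom of $\nu$. There is no mass strictly between two consecutive $q_i$. This is (b).

In case (a) we have $p_c>0$, because $\theta(0)=0$. Hence $\theta$ jumps at $p_c$. In both cases $\theta$ is discontinuous in every neighbourhood of $p_c$.
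\done

\section{Proof of Theorem \ref{strong}}

We now allow any $d\geq2$ and assume (\ref{B}). Lemmas \ref{exist} and \ref{clock} remain available, since they do not use (\ref{A}).

\subsection{Moment bounds}

For real $q\geq1$ set
\[
m_q(t)=\EE_L|C_t(0)|^q=\frac1n\,\EE_L\sum_C|C|^{q+1},
\]
where the sum is over the clusters at time $t$. When clusters of sizes $x\geq y$ merge, the sum increases by at most $(q+1)2^qx^qy$. Hence
\begin{equation}\label{moment}
m_q'(t)\leq\frac{(q+1)2^q}{n}\,\EE_L\sum_eK(x_e,y_e)\,y_e\,x_e^q.
\end{equation}
Here $e$ runs over the edges that join two different clusters, whose sizes are $x_e\geq y_e$. By (\ref{B}), and since each vertex lies on $2d$ edges, the right-hand side is at most $2dM(q+1)2^qm_q(t)$. Therefore
\begin{equation}\label{expo}
m_q(t)\leq\exp\big(2dM(q+1)2^qt\big)
\end{equation}
for every $L$. In every limit process, it follows that $\tau_v=\infty$ for all $v$ almost surely. Lemma~\ref{clock} now gives
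\begin{equation}\label{pc}
p_c=\Pi(\infty).
\end{equation}

\subsection{The limit at finite times is unique and ergodic}

Place independent marked clocks on all edges of $\ZZ^d$. Identify each torus with a box, and drive it by the clocks of that box. Consider two tori whose boxes both contain $\Lambda_{2R}$. Fix $t<\infty$ and an edge $e_1$, and set
\[
s=\lfloor R^{1/(d+2)}\rfloor,\qquad k=\lfloor R/(2s)\rfloor.
\]
Let $D$ be the event that, in both systems, every vertex of $\Lambda_R$ lies in a cluster of size at most $s$ at time $t$. By (\ref{expo}) with $q>d(d+2)$ and a union bound, $\PP(D)\to1$ as $R\to\infty$, uniformly in the two tori.

Measure the distance between edges by the $\ell^\infty$ distance between their midpoints. On $D$, up to time $t$, the weight of an edge in $\Lambda_R$ is determined by the states of the edges within distance $s$. Suppose that the two systems first disagree on such an edge at a time $u\leq t$. Then its clock rings at $u$, and its two weights differ just before $u$. So the systems disagreed before $u$ on some edge within distance $s$.

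If $D$ occurs and the systems disagree on $e_1$ by time $t$, we can repeat this argument. For large $R$ we obtain distinct edges $e_1,\ldots,e_k$ in $\Lambda_R$, each within distance $s$ of the previous one, whose clocks ring at strictly decreasing times in $[0,t]$. The probability that such a sequence exists is at most
\[
\big(d(2s+1)^d\big)^k\,\frac{t^k}{k!}.
\]
This tends to $0$, because $k/s^d\to\infty$.

Thus the state of each edge at time $t$ converges in probability as the boxes exhaust $\ZZ^d$, and the limit does not depend on the choice of boxes. It is therefore a function of the independent clocks that commutes with translations. Consequently the law of $(\eta_t)_{t\in\mathbb{Q}_+}$ is the same for every limit process, and is ergodic. In particular
\[
\theta_*:=\PP\big(|C_\infty(0)|=\infty\big)
\]
is the almost sure density of vertices in infinite clusters of $\eta_\infty$. By Lemmas \ref{exist} and \ref{clock} and by (\ref{pc}), we have $\theta(p_c)\geq\theta_*>0$.

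Let $b(t)$ be the deterministic density of open edges in $\eta_t$. Let $b_R(t)$ be the fraction of open edges among the $d|\Lambda_R|$ edges that leave a vertex of $\Lambda_R$ in a positive coordinate direction. On the torus, $\Pi_L(t)$ is the average of the translates of $b_R(t)$. Hence
\[
\EE_L|\Pi_L(t)-b(t)|\leq\EE_L|b_R(t)-b(t)|.
\]
Let $L\to\infty$ and then $R\to\infty$. The ergodic theorem gives $\Pi(t)=b(t)$ almost surely. By (\ref{pc}), $p_c$ equals the constant $p_*=\lim_{t\to\infty}b(t)$, which is positive because $\theta(0)=0$.

The second part of (\ref{finite}) follows from (\ref{mean}) and compactness. If the first part failed, there would be $k_j\to\infty$ and $L_j\to\infty$ with $\EE N_{k_j}^{L_j}(p)$ bounded away from zero. A limit process along a subsequence of $(L_j)$ would then have $\EE\,\theta(p)>0$, which is impossible for $p<p_*$.

\subsection{The case $\alpha\leq-1$}

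Let $K(x,y)=(xy)^{-a}$ with $a\geq1$. For $q=a$, each term of the sum in (\ref{moment}) is at most $1$. So $m_a(t)\leq1+ct$, where $c=d(a+1)2^a$.

Fix adjacent vertices $u,v$ of the torus and an integer $k$. The events
\[
D_t=\{C_t(u)\neq C_t(v),\ |C_t(u)|\leq k\}
\]
decrease with $t$. On $D_t$, the edge $\{u,v\}$ is closed and opens at rate at least $k^{-a}|C_t(v)|^{-a}$. It opens at most once. By the Cauchy--Schwarz inequality,
\[
k^a\geq\int_0^t\EE_L\big(1_{D_s}|C_s(v)|^{-a}\big)\,ds
\geq\int_0^t\frac{\PP_L(D_s)^2}{m_a(s)}\,ds
\geq\PP_L(D_t)^2\,\frac{\log(1+ct)}{c}.
\]
Hence $\PP_L(D_t)\to0$ as $t\to\infty$, uniformly in $L$. If $|C_t(0)|\leq k<n$, then $D_t$ occurs for some adjacent pair within distance $k$ of the origin. In the limit we obtain $\PP(|C_\infty(0)|\leq k)=0$ for every $k$, that is $\theta_*=1$.

Finally let $\kappa=0$. Each step then reduces the number of clusters by one, so
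\[
\EE_L\Pi_L(t)=\frac1d\Big(1-\EE_L\frac{1}{|C_t(0)|}\Big).
\]
Letting $L\to\infty$ and then $t\to\infty$ gives $p_*=1/d$. After $\lfloor pdn\rfloor$ steps, the largest cluster has size at most $k+nN_k^L(p)$ for every $k$. The last assertion of the theorem now follows from (\ref{finite}) with $p=(1-\delta)/d$.
\done

\section{Appendix}

We use three standard facts about translation invariant processes on $\ZZ^d$.

\paragraph{(F1)} If $(X_v)$ is translation invariant with values in $[0,1]$, then $|\Lambda_R|^{-1}\sum_{v\in\Lambda_R}\delta_{X_v}$ converges weakly, almost surely, to the conditional law of $X_0$ given the invariant $\sigma$-field. This is the multiparameter ergodic theorem, applied to a countable dense set of continuous functions.

\paragraph{(F2)} A translation invariant random set $V\subseteq\ZZ^d$ is almost surely either empty or of positive density. Indeed, let $H$ be the invariant event that the density is zero. By the ergodic theorem $\PP(\{v\in V\}\cap H)=0$ for every $v$.

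\paragraph{(F3)} Consider a translation invariant process that determines a family of disjoint infinite sets $A\subseteq\ZZ^d$ and a finite subset $S(A)$ of each, by a measurable rule commuting with translations. Then almost surely every $S(A)$ is empty. Indeed, whenever $S(A)$ is nonempty, let each vertex of $A$ send mass $1/|S(A)|$ to each vertex of $S(A)$. The origin sends mass at most $1$, and it receives infinite mass if it lies in some $S(A)$. By the mass transport principle \cite[Chapter 8]{LP}, the expected masses sent and received are equal. So almost surely the origin lies in no $S(A)$, and the same holds for every vertex.

\end{document}
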